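\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\bQ{\mathbb Q}
\newcommand\bZ{\mathbb Z}
\newcommand\bA{\mathbb A}
\newcommand\bE{\mathbb E}
\newcommand\fp{\mathfrak p}
\newcommand\fq{\mathfrak q}
\newcommand\fg{\mathfrak g}
\newcommand\cN{\mathcal N}
\newcommand\tG{\widetilde G}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Nrd}{Nrd}

\begin{document}
\title[The Noncommutative Multinorm Principle]{On The Noncommutative Multinorm Principle\\ For Algebras Of Degree At Most Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_1$ and $L_2$ be maximal subfields of a central simple algebra $D$ of degree at most three over a number field. We prove a local-global principle for the group generated by $L_1^\times$ and $L_2^\times$. To do so, we show that a subgroup of $D^\times$ containing $L_1^\times$ either normalizes $L_1$ or contains a congruence subgroup of $\SL_1(D)$.
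\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a number field. Given a $K$-algebra $L$ and a place $v$, write $L_v=L\otimes_KK_v$. The \textit{multinorm principle} for two finite extensions $L_1,L_2$ of $K$ asserts that membership in $N(L_1^\times)N(L_2^\times)$ can be tested locally. It holds when the Galois closures are linearly disjoint \cite{PoR}. Pollio \cite{Po} computed the obstruction for abelian extensions, and further cases are treated in \cite{DW} and \cite{BLP}.

One source of this principle is the study of subgroups of division algebras (cf.\ \cite[Chapter 9]{PlR}). Let $D$ be a central simple $K$-algebra of degree $n$, and let $L_1,L_2\subset D$ be \textit{maximal subfields}, that is, subfields of degree $n$ over $K$. Then $N(L_1^\times)N(L_2^\times)$ is the image under the reduced norm of the group $\langle L_1^\times,L_2^\times\rangle\subset D^\times$. We ask whether this group itself is determined by local conditions. Class field theory does not reach the question. The group consists of words of unbounded length, and it could a priori be thin, like a free product. We answer the question for $n\le 3$. Let $L^1$ denote the group of elements of norm one in $L$.

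\begin{theorem}\label{Main}
Let $n\in\{2,3\}$, and let $L_1,L_2$ be maximal subfields of $D$. Then
\[\langle L_1^\times,L_2^\times\rangle=\{x\in D^\times : x\in\langle L_{1,v}^\times,L_{2,v}^\times\rangle\text{ for every place }v\}.\]
If $n=2$, the same holds with $L_1^1,L_2^1$ in place of $L_1^\times,L_2^\times$.
\end{theorem}

This rests on a description of all groups that contain one such torus. For a set $V$ of places containing the archimedean ones, a \textit{$V$-congruence subgroup} of $\SL_1(D)$ consists of the elements that are integral outside $V$ and congruent to $1$ modulo a fixed nonzero ideal of the ring of $V$-integers.

\begin{theorem}\label{Over}
Let $n\in\{2,3\}$, and let $L$ be a maximal subfield of $D$. Let $V$ consist of the archimedean places and the places that split completely in $L$. Let $\Theta$ be a group such that
\[L^\times\subset\Theta\subset D^\times,\qquad\text{or}\qquad n=2\ \text{ and }\ L^1\subset\Theta\subset\SL_1(D).\]
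Then either $\Theta$ normalizes $L$, or $\Theta$ contains a $V$-congruence subgroup of $\SL_1(D)$.
\end{theorem}

Overgroups of maximal tori over local and global fields were considered by Platonov \cite{Pl}. For a nonsplit torus, Koibaev \cite{Ko} described them in $\GL_2(\bQ)$. Work on $\GL_n$ such as \cite{KS} assumes that the overgroup contains a transvection. Theorem \ref{Over} shows that for $\GL_3(K)$ this assumption is automatic outside the normalizer. It also applies to division algebras, which have no unipotent elements at all. A conclusion of this kind is predicted by the Greenberg--Shalom commensurator hypothesis (cf.\ \cite{BFML}), which we do not assume.

The idea is to compare two estimates for the growth of $\Theta$. The \textit{first estimate} says that random words in the torus and a few other elements are so numerous that $\Theta$ is non-tempered at infinitely many primes. The \textit{second estimate} says that a group which is non-tempered at two primes has no spectral gap at them. The torus $L^\times$ for $n=3$ and the torus $L^1$ for $n=2$ lie exactly at the threshold where the first estimate holds.

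The two estimates are proved in \S2 and \S3. We deduce Theorem \ref{Over} in \S4, and combine it with the classical multinorm principle to obtain Theorem \ref{Main} in \S5. Examples, and the limits of the method, are discussed in \S6.

\vskip 3mm
\noindent\textbf{Remark.} Several ideas are borrowed. The first estimate is modeled on the principle of Dal'bo, Otal and Peign\'e \cite{DOP} that enlarging a divergent group raises its critical exponent. Lemmas \ref{Ring}--\ref{Expand} follow the scheme of Bourgain and Gamburd \cite{BG}, but are uniform in the generating set. Lemma \ref{Ring} is a simple relative of the sum-product theorem of \cite{SG2}, and its proof uses devices from \cite{BKT} and \cite{EM}. The case $n=2$ of Proposition \ref{Inv} is close to the results on spectral gap for products in \cite{BGL} and \cite{MY}.

\section{The First Estimate}
In \S\S2--4 we fix $\Theta$ as in Theorem \ref{Over} and assume that it does not normalize $L$. Let $G=\mathrm{PGL}_1(D)$ and $\tG=\SL_1(D)$. Let $\Gamma$ be the image of $\Theta$ in $G(K)$. Then $\Theta^1=\Theta\cap\tG(K)$ is the full preimage of $\Gamma$ in $\tG(K)$.

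The identity component of the Zariski closure of $\Gamma$ properly contains the maximal torus defined by $L$. Its roots form a nonempty closed set, stable under a Galois group that contains an $n$-cycle. Such a set contains all roots, so $\Gamma$ and $\Theta^1$ are Zariski dense.

Fix a maximal order $\mathcal O\subset D$. For finite $v$, let $U_v$ be the image of $\mathcal O_v^\times$ in $G_v=G(K_v)$, and put $U_f=\prod U_v$. Let $G_\infty$ be the product of the archimedean $G_v$. Choose a compact symmetric neighborhood $U_\infty$ of $1$ in $G_\infty$ with $G(K)\cap(U_\infty^4\times U_f)=\{1\}$. Put
\[U=U_\infty\times U_f,\qquad U^+=U_\infty^7\times U_f,\qquad B=U_\infty^2,\]
and normalize Haar measures so that $U_\infty$ and all $U_v$ have volume $1$. For a subgroup $\Delta\subset G(K)$, let $R$ denote right translation on $L^2(\Delta\backslash G(\bA))$. Let $f_\Delta$ be the characteristic function of $\Delta U$, which is a unit vector, and let
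\[\varphi_\Delta(g)=\langle R(g)f_\Delta,f_\Delta\rangle=\vol\{u\in U: ug\in\Delta U\}.\]
We omit the subscript when $\Delta=\Gamma$.

By a \textit{prime} we shall mean a finite place $\fp$ that splits $D$ and has $K_\fp=\bQ_p$ with $p\ge5$. For $g\in G_\fp$, let $p^{\ell(g)}$ be the ratio of the largest and smallest elementary divisors of $g$. Let $\psi(g)=\vol(U_\fp gU_\fp)$, and let $T_g$ be the average of $R$ over $U_\fp gU_\fp$. The operators $T_g$ commute, and $T_g^*=T_{g^{-1}}$. The norm of $T_g$ in the regular representation is the Harish-Chandra function $\Xi(g)$. Integration against $\Xi$ is multiplicative on bi-$U_\fp$-invariant measures, and (cf.\ \cite{Mac})
\begin{gather*}
p^{(n-1)\ell}\le\psi\ll p^{(n-1)\ell},\qquad \psi(gh)\le\psi(g)\psi(h),\\
\psi^{-1/2}\le\Xi\ll(1+\ell)^3\psi^{-1/2}.
\end{gather*}
We say that $\fp$ is \textit{tempered for $\Delta$} if $\varphi_\Delta\le\Xi$ on $G_\fp$.

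\begin{lemma}\label{Temp}
{\rm(i)} If each of $g_1,\dots,g_k$ lies in $G_\fp$ for some prime $\fp$ that is tempered for $\Delta$, then $\|T_{g_1}\cdots T_{g_k}f_\Delta\|\le\prod\Xi(g_i)$.

{\rm(ii)} If $\fp$ is not tempered for $\Delta$, then there is an $\eta>0$ such that $\varphi_\Delta(h)\ge\psi(h)^{\eta-1/2}$ for elements $h\in G_\fp$ with $\psi(h)$ arbitrarily large.
\end{lemma}
\begin{proof}
Write $T_g^*T_g=R(\alpha)$ with $\alpha$ a probability measure. Then
\[\langle(T_g^*T_g)^jf_\Delta,f_\Delta\rangle=\int\varphi_\Delta\,d\alpha^{*j},\qquad \int\Xi\,d\alpha^{*j}=\Xi(g)^{2j}.\]
In the tempered case, the spectral measure of $f_\Delta$ for $T_g^*T_g$ is therefore supported in $[0,\Xi(g)^2]$. This gives (i), since the operators commute.

If $\varphi_\Delta(g)^2=\theta\,\Xi(g)^2$ with $\theta>1$, then the first integral is at least $\theta^j\Xi(g)^{2j}$. So some $h$ in the support of $\alpha^{*j}$ satisfies $1\ge\varphi_\Delta(h)\ge\theta^j\psi(h)^{-1/2}$. As $\psi(h)\le\psi(g)^{2j}$, this gives (ii).
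\end{proof}

\begin{proposition}\label{First}
Infinitely many primes are not tempered for $\Gamma$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be a sufficiently large finite set of places. Let $\mathcal P$ be the set of primes outside $\Sigma$ that split completely in $L$, so that $\sum_{\mathcal P}1/p=\infty$. Put $d=2/(n-1)$ and $X_\fp=\mathbb P^{n-1}(\bZ/p^d)$. Then $p^2\le|X_\fp|\le2p^2$.

\textit{The letters.} Consider the torus with rational points $L^1$ if $n=2$, and $L^\times/K^\times$ if $n=3$. It is anisotropic, so its rational points are cocompact in its adelic points. Hence for each $\fp\in\mathcal P$ there is a $\gamma_\fp\in\Gamma$ with the following properties. It lies in $U_\fp\,\mathrm{diag}(1,p^d,\dots,p^d)\,U_\fp$ at $\fp$, in $U_v$ at each $v\notin\Sigma\cup\{\fp\}$, and in a fixed compact set at the places of $\Sigma$. At $\fp$ we have $\psi(\gamma_\fp)=|X_\fp|$.

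Fix a finite symmetric set $E\subset\Theta^1$ that contains $1$ and generates a Zariski-dense subgroup. The Zariski closure of $\langle E\rangle$ in $R_{K/\bQ}\tG$ is semisimple. By \cite[Theorem 1]{SG}, its Cayley graphs modulo prime powers are therefore expanders. By strong approximation \cite{We}, $\langle E\rangle$ is transitive on $X_\fp$ for almost all $\fp$. So, after enlarging $\Sigma$, there is a $\beta<1$ such that
\begin{equation}\label{Mix}
\Pr(u_0e_1u_1\cdots e_ju_jx\in Y)\le |Y|/|X_\fp|+\beta^j|Y|^{1/2}
\end{equation}
for all $\fp\in\mathcal P$, $x\in X_\fp$, $Y\subset X_\fp$ and $u_i\in U_\fp$. Here the $e_i$ are independent and uniform in $E$.

Let $S\subset\mathcal P$ be a finite set of tempered primes with $Z=\sum_S1/p\ge1$. It suffices to bound $Z$ independently of $S$. Constants below do not depend on $S$ unless this is indicated. Consider the random word
\[w_k=\gamma_{\fp_1}e_1\gamma_{\fp_2}e_2\cdots\gamma_{\fp_k}e_k\in\Gamma,\]
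where all choices are independent and $\Pr(\fp_i=\fp)=1/(Zp)$ for $\fp\in S$. We estimate its Shannon entropy in two ways.

\textit{The upper bound.} At the places of $\Sigma$, the word $w_k$ lies in the $k$th power of a fixed compact set. So the $\Sigma$-part of $Uw_kU$ lies in a set $B_k$ of volume $e^{O(k)}$. Fix a double coset $\mathfrak c=\prod_SU_\fp g_\fp U_\fp$. The sets $\gamma U$, $\gamma\in\Gamma$, are disjoint. Hence the number of values of $w_k$ whose $S$-part lies in $\mathfrak c$ is at most the integral of $\varphi$ over $\mathfrak c\times B_k\times\prod_{v\notin S\cup\Sigma}U_v$. On this set $\varphi\le\|\prod T_{g_\fp}f\|$. By Lemma \ref{Temp}, the number is at most
\[e^{O(k)}\prod_{\fp\in S}\psi(g_\fp)\Xi(g_\fp).\]
Only $k^{O_S(1)}$ double cosets occur, and the one containing $w_k$ has $\prod\psi(g_\fp)\le\prod_i2p_i^2$. Therefore
\begin{equation}\label{Upper}
\Ent(w_k)\le k\big(\bE\log p_1+O(1)\big)+O_S(\log k).
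\end{equation}

\textit{The lower bound.} We show that $\fp_1$ can almost be read off from $w_k$. For $w\in G_\fp$, let $I_\fp(w)\subset(\bZ/p^d)^n$ be the image of a primitive integral matrix representing $w$. Modulo $p^d$ the matrix of $\gamma_\fp$ has the form $y\mapsto\omega(y)\xi$, with $\xi$ and $\omega$ primitive. Say that $\fp\in S$ \textit{passes} if $I_\fp(w_k)$ is the line spanned by $\xi$.

Suppose that $\fp\ne\fp_1$. If $\fp$ does not occur in the word, it does not pass. It first occurs in position $j+1$ with probability at most $1/(Zp)$. In that case, condition on all the $\fp_i$ and on $e_{j+1},\dots,e_k$. By (\ref{Mix}), $\fp$ passes with probability at most $p^{-2}+\beta^j$. So the expected number of passing primes other than $\fp_1$ is at most
\[\sum_{\fp\in S}\Big(\frac1{p^2}+\frac1{Zp(1-\beta)}\Big)=O(1).\]

Now suppose that $\fp=\fp_1$, and write $w_k=\gamma_\fp w'$. Then $\fp$ passes unless $\omega$ vanishes modulo $p$ on $I_\fp(w')$. This requires a second occurrence of $\fp$, say in position $j+1$. We apply (\ref{Mix}) to a line in $I_\fp(\gamma_{\fp_{j+1}}e_{j+1}\cdots e_k)$ and to the set $Y$ of lines on which $\omega$ vanishes modulo $p$. As $|Y|\le|X_\fp|/p$, the conditional probability that $\fp$ fails is at most
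\[\frac1p+\frac1{Zp}\sum_{j\ge1}\min\big(1,\beta^j\sqrt{2p}\big)\ll\frac{\log p}p.\]
Consider the random variable that equals $\fp_1$ when $\fp_1$ fails, and $0$ otherwise. It takes the value $\fp$ with probability $O(p^{-2}\log p)$, so its entropy is $O(1)$. When it is $0$, the prime $\fp_1$ is among the passing primes. Hence $\Ent(\fp_1\mid w_k)=O(1)$.

Since $\Ent(w_k\mid\fp_1,e_1)=\Ent(w_{k-1})$, the difference $\Ent(w_k)-\Ent(w_{k-1})$ is the mutual information of $w_k$ and $(\fp_1,e_1)$. It is at least
\[\Ent(\fp_1)-\Ent(\fp_1\mid w_k)=\bE\log p_1+\log Z-O(1).\]
Comparing with (\ref{Upper}) as $k\to\infty$ gives $\log Z=O(1)$.
\end{proof}

\section{The Second Estimate}
Throughout this section we make the following assumption. The excluded case is elementary and is treated in Lemma \ref{Trans}.
\begin{equation}\label{NoTr}
\text{If $D\simeq M_3(K)$, then $\Theta$ contains no transvection.}
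\end{equation}

\begin{lemma}\label{Small}
If a subgroup $\Delta\subset\Gamma$ is not Zariski dense, then every prime is tempered for $\Delta$.
\end{lemma}
\begin{proof}
If $\Delta$ is virtually solvable, then it is amenable. So $L^2(\Delta\backslash G(\bA))$ is weakly contained in the regular representation, and the claim follows.

Otherwise $n=3$. If the identity component of the Zariski closure of $\Delta$ is irreducible, then $\Delta$ lies in a form $M$ of $\mathrm{SO}_3$. If it is reducible, then it fixes a unique line or a unique plane, so $\Delta$ lies in a maximal parabolic $K$-subgroup. In that case $D$ is split, and by (\ref{NoTr}) the projection of $\Delta$ to a Levi subgroup $M\simeq\GL_2$ is injective.

For $g\in G_\fp$ we have $\psi(g)\varphi_\Delta(g)\le|\Delta\cap UgU|$. In both cases, the image of $\Delta\cap UgU$ in $M(K)$ lies in a fixed compact set away from $\fp$, and satisfies $\ell\le\ell(g)+O(1)$ at $\fp$. As $M(K)$ is discrete in $M(\bA)$, we get
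\[|\Delta\cap UgU|\ll\vol\{h\in M(K_\fp):\ell(h)\le\ell(g)+O(1)\}\ll(1+\ell(g))p^{\ell(g)}.\]
So $\varphi_\Delta\ll(1+\ell)\psi^{-1/2}$, and Lemma \ref{Temp}(ii) applies.
\end{proof}

We say that a prime $\fq$ \textit{has a gap} if there is a $\kappa>0$ such that $\|T_gf\|\ll\psi(g)^{-\kappa}$ for $g\in G_\fq$.

\begin{proposition}\label{Second}
If two distinct primes $\fp,\fq$ are not tempered for $\Gamma$, then $\fq$ does not have a gap.
\end{proposition}

The proof uses three lemmas about the fixed prime $\fq$, where $K_\fq=\bQ_q$. Let $U(m)$ be the principal congruence subgroup of level $q^m$ in $U_\fq=\mathrm{PGL}_n(\bZ_q)$. Let $\fg$ be the Lie algebra of $G$, of dimension $r=n^2-1$. Fix a $K$-basis of $\fg$ that is also a $\bZ_q$-basis of $\mathfrak{sl}_n(\bZ_q)$.

Call a subset of $K$ \textit{$H$-bounded} if it has a common denominator in $\{1,\dots,\lfloor H\rfloor\}$, and all conjugates of its elements have absolute value at most $H$. Such a set has $H^{O(1)}$ elements, and its nonzero elements have $\fq$-adic valuation $O(\log H)$. A set $A\subset G(K)$ is $H$-bounded if the set of matrix entries of $\Ad A$ is. For $Z\subset K$, let $\langle Z\rangle_C$ be the set of sums of at most $C$ terms $\pm z_1\cdots z_i$, with $i\le C$ and $z_1,\dots,z_i\in Z$.

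In the three lemmas, $0<c\le1$ and $t\ge1$ are given, $H$ is large in terms of $c$ and $t$, and $m=\lceil t\log H\rceil$. Implied constants may depend on $c$. They depend on $t$ only where this is indicated.

\begin{lemma}\label{Ring}
Let $Z\subset K\cap\bZ_q$ be $H$-bounded, with $|Z|\ge H^c$. Then
\[q^s\bZ_q\subset\langle Z\rangle_{O_t(1)}+q^m\bZ_q\qquad\text{for some }s=O(\log H).\]
\end{lemma}
\begin{proof}
We first show that every integer in $[0,H]$ is a quotient of elements of $\langle Z\rangle_{O(1)}$. Put $Z_0=Z$. Suppose that some integer $x\in[1,H]$ is not a quotient of elements of $Z_j-Z_j$, and take the least one. Then $Z_{j+1}=Z_j+xZ_j$ has $|Z_j|^2$ elements. Write $x-1=a/b$ with $a,b\in Z_j-Z_j$. Then $bZ_{j+1}=bZ_j+(a+b)Z_j$, so by induction a nonzero multiple of $Z_j$ lies in $\langle Z\rangle_{O_j(1)}$. The set $Z_j$ is $(2H)^{j+1}$-bounded and has at least $H^{2^jc}$ elements. So the process stops after $O(1)$ steps, which proves the claim.

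The elements of $Z$ are distinct modulo $q^{m_1}$ for some $m_1=O(\log H)$. Define $\sigma\gg1$ by $q^{\sigma m_1}=H^{c/2}$, and let $m_0$ be maximal with $q^{m_0}\le H^{c/2}$. Choose $i\in[0,m_1]$ and a class $Z'$ of $Z$ modulo $q^i$ so as to maximize $q^{\sigma i}|Z'|$. Then $|Z'|\ge H^{c/2}$, and hence $i+m_0\le m_1$. Let $\zeta=(z-z')/q^i$, with $z,z'$ independent and uniform in $Z'$. By maximality, $\Pr(q^j\mid\zeta)\le q^{-\sigma j}$ for $j\le m_0$.

Let $\chi$ be a character of $\bZ/q^{m_0}$ of order $q^j$. The numbers $\bE\chi(\lambda\zeta)$ are nonnegative, and their average over $\lambda\in\bZ/q^{m_0}$ is $\Pr(q^j\mid\zeta)$. Put $k=\lceil2/\sigma\rceil$. By averaging, there are integers $\lambda_1,\dots,\lambda_k\in[0,H]$ with
\[\sum_{\chi\ne1}\prod_{l=1}^k\bE\chi(\lambda_l\zeta)\le\sum_{j\ge1}q^{j-\sigma jk}<1.\]
By Fourier inversion, a sum $\sum\lambda_l\zeta_l$ formed from independent copies of $\zeta$ takes every value modulo $q^{m_0}$. Write the $\lambda_l$ as quotients, as above, and clear denominators. This gives an $s_0=O(\log H)$ with
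\[q^{s_0}\bZ_q\subset\langle Z\rangle_{O(1)}+q^{s_0+m_0}\bZ_q.\]

Put $m_2=\lfloor m_0/2\rfloor\gg\log H$. Multiplying such inclusions shows that $q^{j}\bZ_q\subset\langle Z\rangle_{O_l(1)}+q^{j+m_2}\bZ_q$ whenever $ls_0\le j\le l(s_0+m_2)$ and $l\ge1$. Let $s=\lceil s_0(s_0+m_2)/m_2\rceil$. Every $j\in[s,m]$ lies in one of these intervals with $l=O_t(1)$. Adding $O_t(1)$ elements finishes the proof.
\end{proof}

\begin{lemma}\label{Group}
Let $A\subset G(K)\cap U_\fq$ be symmetric and $H$-bounded, with $1\in A$ and $|A|\ge H^c$. Suppose that $\langle A\rangle$ is Zariski dense. Then $U(s)\subset A^{O_t(1)}U(m)$ for some $s=O(\log H)$.
\end{lemma}
\begin{proof}
By Burnside's theorem, $M_r(K)$ has a basis $\{w_i\}$ in $\Ad(A^{r^2})$. Its $\bZ_q$-span contains $q^{s_1}M_r(\bZ_q)$ for some $s_1=O(\log H)$. There is a multilinear noncommutative polynomial over $\bZ$ whose values on $M_r(K)$ are scalar and not all zero \cite{Fo}. Substituting suitable $w_i$ for all variables but one gives a nonzero linear form $\omega$ on $M_r(K)$.

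The forms $x\mapsto\omega(w_ixw_j)$ span the dual space. So one of them maps $\Ad A$ onto a set $Z$ with at least $H^{c/r^2}$ elements. This set is $H^{O(1)}$-bounded. Each of its elements, viewed as a scalar matrix, is a sum of $O(1)$ matrices in $\pm\Ad(A^{O(1)})$. Lemma \ref{Ring} now gives an $s_2=O(\log H)$ such that every element of $q^{s_2}M_r(\bZ_q)$ is, modulo $q^m$, a sum of $O_t(1)$ matrices in $\pm\Ad(A^{O_t(1)})$.

Say that $\gamma$ has \textit{level} $l$ if $\gamma\in U(l)\setminus U(l+1)$. For $l\ge1$ there is an equivariant isomorphism $U(l)/U(2l)\simeq\mathfrak{sl}_n(\bZ/q^l)$, which sends an element of level $l$ to a primitive vector. Taking products of conjugates of $\gamma^{\pm1}$, we find that
\begin{equation}\label{Window}
U(l+s_2)\subset A^{O_t(1)}U(2l)\quad\text{if some $\gamma\in A^{O_t(1)}$ has level $l\in[1,m]$.}
\end{equation}

By the pigeonhole principle, $A^2$ contains an element $\gamma\ne1$ of level $\gg\log H$. The vectors $w_i(\log\gamma)$ span $\mathfrak{sl}_n(\bQ_q)$, so $\gamma$ fails to commute with $a\gamma a^{-1}$ for some $a\in A^{r^2}$. Their commutator has at least twice the level of $\gamma$. After $O(1)$ such steps we obtain an element of $A^{O(1)}$ of level $l_0\ge2s_2+2+\log H$. This element is $H^{O(1)}$-bounded, so $l_0=O(\log H)$.

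Put $l_{i+1}=\lceil3l_i/2\rceil$. Then $l_i+s_2\le l_{i+1}<2l_i$ and $l_{i+1}+s_2\le2l_i$. The first two inequalities show that (\ref{Window}) for $l_i$ supplies an element of level $l_{i+1}$. The third shows that successive ranges in (\ref{Window}) overlap. After $O_t(1)$ steps we pass $m$, so $s=l_0+s_2$ works.
\end{proof}

\begin{lemma}\label{Expand}
There are constants $C_1=C_1(c)$ and $J=J(c,t)$ with the following property. Let $\mu$ be a symmetric probability measure on an $H$-bounded subset of $\Gamma\cap U_\fq$. Suppose that $\mu(\gamma\Delta)\le H^{-c}$ for all $\gamma\in\Gamma$ and all subgroups $\Delta\subset\Gamma$ that are not Zariski dense. Then
\[\mu^{*J}(X)\le H^{C_1}\vol X\]
for every union $X\subset U_\fq$ of cosets of $U(m)$.
\end{lemma}
\begin{proof}
Let $F=U_\fq/U(m)$, and let $\nu_j$ be the image of $\mu^{*2^j}$ in $F$. Let $\epsilon>0$ be small in terms of $c$ and $t$. Since $|F|\le H^{O(t)}$, some $j=O(t/\epsilon)$ satisfies $\|\nu_{j+1}\|_2\ge H^{-\epsilon}\|\nu_j\|_2$. The weighted Balog--Szemer\'edi--Gowers theorem \cite[\S1.4]{Tao} then gives a symmetric set $\mathcal B\subset F$ and an element $x\in F$ such that
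\[\nu_j(x\mathcal B)\ge H^{-O(\epsilon)},\qquad|\mathcal B^k|\le H^{O(k\epsilon)}\|\nu_j\|_2^{-2}\quad(k\ge1).\]
So some set $A_0\subset\operatorname{supp}\mu$ with $\mu(A_0)\ge H^{-c/2}$ maps into a left translate of $\mathcal B$. By hypothesis, $A=A_0^{-1}A_0$ has at least $H^{c/2}$ elements and generates a Zariski-dense subgroup. It is $H^3$-bounded and maps into $\mathcal B^2$.

By Lemma \ref{Group}, $|\mathcal B^k|\ge H^{-O(1)}|F|$ for some $k=O_t(1)$ that does not depend on $\epsilon$. Taking $\epsilon\le1/k$, we get
\[\|\nu_{j+1}\|_\infty\le\|\nu_j\|_2^2\le H^{O(1)}/|F|.\]
Further convolution does not increase the supremum norm.
\end{proof}

We record one more observation. Let $\alpha$ be a bi-$U_\fq$-invariant probability measure on $G_\fq$, and let $R_B$ be the average of $R$ over $B$. The function $R(\alpha)f$ is nonnegative and $U_f$-invariant, and $uB\supset U_\infty$ for $u\in U_\infty$. So, pointwise,
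\begin{equation}\label{Point}
R_BR(\alpha)f\ge\frac{\langle R(\alpha)f,f\rangle}{\vol B}\,f.
\end{equation}

\noindent{\it Proof of Proposition \ref{Second}.} Suppose that $\fq$ has a gap. We take closed paths of a random walk at $\fp$ and translate them at $\fq$. This will produce more closed paths than the spectral radius of the walk allows.

\textit{The walk.} Choose $a\in G_\fp$ with $\varphi(a)>\Xi(a)$, and write $T=T_a^*T_a=R(\alpha)$. Put $a_N=\langle T^Nf,f\rangle$ and $\rho=\lim a_N^{1/N}$. Then $a_N\le\rho^N$ and $\rho>\Xi(a)^2$. Let
\[\Gamma_0=\Gamma\cap\Big(B\times G_\fp\times\prod_{v\ne\fp}U_v\Big).\]
The cosets $\gamma U_\fp\subset G_\fp$, $\gamma\in\Gamma_0$, are distinct. Define a symmetric measure on $\Gamma_0$ by $\tilde\mu(\gamma)=\alpha^{*N}(\gamma U_\fp)$.

Let $u\in U$ and $g\in G_\fp$. If $ug\in\gamma U$ with $\gamma\in\Gamma$, then $\gamma\in\Gamma_0$ and $u_\fp g\in\gamma U_\fp$. These two conditions in turn imply $ug\in\gamma U^+$. Hence $\tilde\mu(\Gamma)\ge a_N$, and for every subgroup $\Delta\subset\Gamma$ and $\gamma\in\Gamma$,
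\[\tilde\mu(\Delta\gamma)\le\langle T^N1_{\Delta\gamma U^+},f_\Delta\rangle\ll\|T^Nf_\Delta\|.\]
The right side is at most $\rho^N$ if $\Delta=\Gamma$. It is at most $\Xi(a)^{2N}$ if $\Delta$ is not Zariski dense, by Lemmas \ref{Temp} and \ref{Small}. The support of $\tilde\mu$ is $H$-bounded with $H=e^{C_0N}$, for a constant $C_0$. So there is a $c>0$ such that $\mu=\tilde\mu/\tilde\mu(\Gamma)$ satisfies the hypothesis of Lemma \ref{Expand} for all large $N$.

\textit{The parameters.} Let $C_1=C_1(c)$ and $C_2=(C_1+2)/\kappa$. By Lemma \ref{Temp}, there are elements $b\in G_\fq$ with $\Psi=\psi(b)$ arbitrarily large and $\varphi(b)^2\ge\Psi^{2\eta-1}$. Let $N$ be maximal with
\begin{equation}\label{Choice}
H^{C_2+2}\le\Psi^{2\eta}.
\end{equation}
Then $\Psi^3\le H^t$ for an integer $t$ independent of $b$. Put $m=\lceil t\log H\rceil$, $J=J(c,t)$ and $M=tJ$. From now on constants may depend on $t$ but not on $b$, and $\Psi\to\infty$.

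Consider paths $y_0,\dots,y_M$ in $\Gamma\backslash G(\bA)$ with $y_j=y_{j-1}g_j$. We integrate over $y_0$ with respect to Haar measure, and over each $g_j$ with respect to $\alpha^{*N}$. Let $k,k'$ be independent and uniform in $B\times U_\fq bU_\fq$. They commute with the $g_j$. Define functions of the path by
\[\varepsilon=f(y_0)f(y_M),\qquad\chi_k=\prod_{j=0}^Mf(y_jk),\]
and put
\[I_1=\bE\int\varepsilon\chi_k,\qquad I_2=\bE\int\varepsilon\chi_k\chi_{k'}.\]
As $\int\varepsilon=a_{NM}\le\rho^{NM}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
I_1^2\le\rho^{NM}I_2.
\end{equation}

\textit{The first moment.} Let $Q=(fT^Nf)^M$, where $f$ acts by multiplication. This operator is positive semidefinite and preserves nonnegative functions, and $\langle Qf,f\rangle\ge a_N^M$. Replacing $y_0$ by $y_0k^{-1}$ shows that
\[\int\varepsilon\chi_k=\langle QR(k^{-1})f,R(k^{-1})f\rangle.\]
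By convexity and (\ref{Point}),
\begin{equation}\label{M1}
I_1\gg\varphi(b)^2a_N^M\ge\Psi^{2\eta-1}\rho^{NM}H^{-o(1)}.
\end{equation}

\textit{The second moment.} Put $h=k^{-1}k'$. For given $k$, the event $\psi(h_\fq)\le H^{C_2}$ has probability at most $H^{C_2+1}/\Psi$. So these pairs contribute at most $H^{C_2+1}I_1/\Psi$ to $I_2$.

Now fix a pair with $\psi(h_\fq)>H^{C_2}$, and let
\[X=\{u_\fq:u\in U,\ uh\in\Gamma U\}\subset U_\fq.\]
Since $\ell(h_\fq)\le2\ell(b)\le m$, the set $X$ is a union of cosets of $U(m)$. Every $u\in U$ with $u_\fq\in X$ satisfies $uh_\fq\in\Gamma U^+$. The gap therefore gives
\[\vol X\le\langle R(h_\fq)1_{\Gamma U^+},f\rangle\ll\|T_{h_\fq^{-1}}f\|\ll H^{-C_1-2}.\]

The integral $\int\chi_k\chi_{k'}$ is the measure of the set of paths with $y_j\in\Gamma U$ and $y_jh\in\Gamma U$ for all $j$. For such a path, write $y_j=\Gamma u_j$ and $u_{j-1}g_j=\gamma_ju_j$, with $u_j\in U$ and $\gamma_j\in\Gamma_0$. Given $u_0$, a sequence $(\gamma_j)$ occurs with probability at most $\prod\tilde\mu(\gamma_j)$. At $\fq$ we have $u_j=\gamma_j^{-1}u_{j-1}\in X$. Apply Lemma \ref{Expand} at the times $J,2J,\dots,tJ$. This gives
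\[\int\chi_k\chi_{k'}\le\tilde\mu(\Gamma)^M(H^{C_1}\vol X)^t\ll\rho^{NM}\Psi^{-3}.\]
By (\ref{M1}), the right side is $o(I_1/\Psi)$. Thus $I_2\le2H^{C_2+1}I_1/\Psi$.

Together with (\ref{CS}) and (\ref{M1}), this yields $\Psi^{2\eta}\le H^{C_2+1+o(1)}$, contrary to (\ref{Choice}).\hfill$\Box$

\section{Proof of Theorem \ref{Over}}
Let $G_v^+$ denote the image of $\tG_v=\tG(K_v)$ in $G_v$. We begin by combining the two estimates.

\begin{proposition}\label{Inv}
Assume {\rm(\ref{NoTr})}. Then $L^2(\Gamma\backslash G(\bA))$ contains a nonzero $G_\fp^+$-invariant vector for some prime $\fp$.
\end{proposition}
\begin{proof}
By Propositions \ref{First} and \ref{Second}, there are two distinct primes $\fp,\fq$ that do not have a gap. Suppose that there is no nonzero $G_\fp^+$-invariant vector. If $n=3$, then Oh's quantitative form of property (T) \cite[Theorem 1.1]{Oh} gives $\|T_g\|\ll\psi(g)^{-\kappa}$ on $G_\fp$ for some $\kappa>0$. This is a contradiction.

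Let $n=2$. At either prime, let $T_\fp$ or $T_\fq$ denote the operator $T_g$ with $\ell(g)=1$. Every $T_g$ is a polynomial in this operator. As $\ell(g)\to\infty$, these polynomials tend to zero exponentially on compact subsets of $(-1,1)$. Since there is no gap, it follows that
\begin{equation}\label{Slow}
\langle T_\fp^{2N}f,f\rangle=e^{-o(N)},\qquad\langle T_\fq^{2N}f,f\rangle=e^{-o(N)}.
\end{equation}
On the orthogonal complement of the characters $\chi\circ\Nrd$ in $L^2(G(K)\backslash G(\bA))$, the operator $T_\fq$ has norm at most $\lambda=(q^{3/4}+q^{1/4})/(q+1)<1$, by \cite{JL} and \cite{GJ}. Let $N$ be large, and put $W=R_BT_\fq^{2N}$ and $\theta=\lambda^{N/5}$. By (\ref{Point}) and (\ref{Slow}), $Wf\ge\theta f$.

By the Howe--Moore theorem \cite{HM}, $\varphi$ vanishes at infinity on $G_\fp$. Choose $a\in G_\fp$ with $\varphi(a)\ge\theta^3$ and with $l=\ell(a)$ maximal. Simple random walk on the tree of $G_\fp$ is within distance $j$ of its origin after $2j$ steps with probability at most $e^{-\delta j}$, for some $\delta>0$. So $\langle T_\fp^{2j}f,f\rangle\le e^{-\delta j}+\theta^3$ for $j\ge l$. By (\ref{Slow}) this forces $l/N\to\infty$. In particular $p^{-l/2}\le\theta^{10}$.

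Let $g,g_1,g_2$ be independent and uniform in $U_\fp aU_\fp$. Put
\[F_2=R(g_1)f\cdot R(g_2)f,\qquad F_1=fF_2,\qquad A_i=\int F_i.\]
Then $\bE A_1=\int f\,(T_af)^2\ge\varphi(a)^2\ge\theta^6$. Also $A_2=\varphi(g_2^{-1}g_1)<\theta^3$, except on an event of probability at most $p^{-l/2}$. Write $W=\bE R(k)$ with $k$ random in $G_\infty\times G_\fq$. By the Cauchy--Schwarz inequality in $k$,
\begin{align*}
\bE\langle WF_2,F_1\rangle&=\int f(y)\,\bE_k\big(\bE_gf(yg)f(ygk)\big)^2dy\\
&\ge\int f(y)\big(\bE_gf(yg)\,(Wf)(yg)\big)^2dy\ \ge\ \theta^2\,\bE A_1.
\end{align*}

Now push $F_1$ and $F_2$ forward to $G(K)\backslash G(\bA)$. They remain characteristic functions, and $\langle WF_2,F_1\rangle$ does not decrease. The function $F_2$ is invariant under a compact group whose reduced norms include all local units. So it is orthogonal to $\chi\circ\Nrd$ unless the quadratic character $\chi$ is unramified at every finite place. There are finitely many such $\chi$, and hence
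\[\langle WF_2,F_1\rangle\ll A_1A_2+\theta^{10}.\]
Taking expectations gives $\theta^2\,\bE A_1\ll\theta^3\,\bE A_1+\theta^{10}$. So $\theta^8\ll\theta^{10}$, which is false for large $N$.
\end{proof}

\begin{lemma}\label{Arith}
Assume {\rm(\ref{NoTr})}, and let $\fp$ be as in Proposition \ref{Inv}. Let $S_0$ consist of $\fp$ and the archimedean places. Then $\Theta^1$ contains an $S_0$-arithmetic subgroup of $\tG(K)$.
\end{lemma}
\begin{proof}
The invariant vector is nonzero on some orbit of the open subgroup $G_\infty\times G_\fp^+\times\prod_{v\ne\fp}U_v$. After translating it, we may assume that it is nonzero on $\Gamma W$, where $W=G_\infty\times G_\fp^+\times W'$ is a conjugate of this subgroup. Put $\Delta=\Gamma\cap W$.

Then $L^2(\Delta\backslash W)\subset L^2(\Delta\backslash G(\bA))$ contains a nonzero $G_\fp^+$-invariant function $F\ge0$. Some translate of $F$ is not orthogonal to $f_\Delta$. So $\|T_gf_\Delta\|$ does not tend to zero on $G_\fp^+$. By Lemmas \ref{Temp} and \ref{Small}, $\Delta$ is Zariski dense.

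Averaging $F^2$ over $W'$ gives a nonzero integrable function $\Phi\ge0$ on $\Delta\backslash(G_\infty\times G_\fp^+)$, invariant under $G_\fp^+$. Apply Poincar\'e recurrence to the finite measure with density $\Phi$, and to an element of $G_\fp^+$ whose powers tend to infinity. We obtain $\delta_i\in\Delta$ with $\delta_i\to1$ in $G_\infty$ and $\delta_i\to\infty$ in $G_\fp$.

Since $\Ad\Delta$ spans $\mathrm{End}_K(\fg)$ over $K$ and is unbounded at $\fp$, one of its traces is not integral at $\fp$. This trace is integral at all other finite places. So $\fp$ is the only place of $K$ above its restriction to the field $K_0$ generated by the trace. As $K_\fp=\bQ_p$, we get $K_0=K$. The $\bQ$-span of $\Ad\Delta$ is a form of $\mathrm{End}_K(\fg)$ over its center, and this center contains the traces. So the span is all of $\mathrm{End}_K(\fg)$.

Let $M$ be the closure of $\Delta$ in $G_\infty$. Its Lie algebra is stable under $\mathrm{End}_K(\fg)\otimes_\bQ\mathbb R$, so it is a sum of some of the factors $\fg_v$. For large $i$, the element $\delta_i$ lies in $M^\circ$ and is nontrivial at every archimedean place. Hence $M\supset G_\infty^\circ$.

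The function $\Phi$ depends only on the component in $G_\infty$ and is left $M$-invariant. It is therefore a positive constant on a coset of $G_\infty^\circ\times G_\fp^+$. So $\Delta$ has finite covolume in $G_\infty\times G_\fp^+$, and hence finite index in the discrete group $G(K)\cap W$.
\end{proof}

\begin{lemma}\label{Trans}
If $D=M_3(K)$ and $\Theta$ contains a transvection, then $\Theta^1$ contains a subgroup of finite index in $\SL_3(\mathcal O_K)$.
\end{lemma}
\begin{proof}
Identify $K^3$ with $L$ so that the transvection is $\tau(y)=y+\omega(y)\cdot1$. Write $\ker\omega=K+K\theta$, so that $\omega(\theta^2)\ne0$. Let $t=x+\theta$ with $x\in K$. The commutator of $t\tau t^{-1}$ and $\tau$ is $y\mapsto y+\omega(y)w_x$, where
\[w_x=\omega(t^{-1})\,t=\frac{\omega(\theta^2)\,(x+\theta)}{N_{L/K}(x+\theta)}.\]
We claim that the $w_x$ span $\ker\omega$ over $\bQ$. Suppose that $\mathrm{Tr}_{K/\bQ}\,l(w_x)=0$ for all $x$, where $l$ is a $K$-linear form on $\ker\omega$. The tuples of conjugates of elements of $K$ are Zariski dense, so the rational function $x\mapsto l(w_x)$ is constant. It vanishes at infinity, so $l=0$.

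Thus the vectors $w$ for which $y\mapsto y+\omega(y)w$ lies in $\Theta$ include a full lattice in $\ker\omega$. Since $L^\times$ is transitive on nonzero linear forms, the same holds for every $\omega$. So $\Theta$ contains all elementary matrices with entries in some nonzero ideal. These generate a subgroup of finite index \cite{Ti}.
\end{proof}

\noindent{\it Proof of Theorem \ref{Over}.} By Lemmas \ref{Arith} and \ref{Trans}, $\Theta^1$ contains an $S_0$-arithmetic subgroup. Here $S_0$ consists of the archimedean places and at most one prime, and $\tG_{S_0}=\prod_{v\in S_0}\tG_v$ is noncompact. Let $\cN$ be the closure of $\Theta^1\tG_{S_0}$ in $\tG(\bA)$. It is open by strong approximation, and it is normalized by $\Theta$.

Let $v$ be a finite place that splits completely in $L$. The open subgroup $\cN\cap\tG_v$ is normalized by $L^1$. By weak approximation it is normalized by the split torus $L_v^1$. So it contains all root subgroups and equals $\tG_v$. Put $V'=V\cup S_0$. Then $\tG(K)\cap\cN$ contains a $V'$-congruence subgroup.

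For every open subgroup $\cN_0$ with $\tG_{S_0}\subset\cN_0\subset\cN$ we have $\cN=\Theta^1\cN_0$, and so
\begin{equation}\label{Prod}
\tG(K)\cap\cN=\Theta^1\,\big(\tG(K)\cap\cN_0\big).
\end{equation}
Taking $\cN_0/\tG_{S_0}$ compact shows that $\Theta^1$ has finite index in $\tG(K)\cap\cN$. So $\Theta^1$ contains a $V'$-arithmetic subgroup.

The set $V'$ has positive Dirichlet density and contains no finite place at which $\tG$ is anisotropic. For an inner form of type $A$, such a set has trivial congruence kernel (\cite{PrR}; see \cite[Theorem 1.1]{Ra}). Hence $\Theta^1$ contains a $V'$-congruence subgroup. Applying (\ref{Prod}) once more gives
\begin{equation}\label{Cong}
\Theta^1=\tG(K)\cap\cN,
\end{equation}
and this group contains a $V$-congruence subgroup.\hfill$\Box$

\section{Proof of Theorem \ref{Main}}
The classical multinorm principle enters in the following known form.

\begin{lemma}\label{Multi}
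Let $L_1,L_2$ be extensions of $K$ of degree $n\in\{2,3\}$, and let $c\in K^\times$. The equation $N(y_1)N(y_2)=c$, with $y_i\in L_i$, satisfies the Hasse principle and weak approximation.
\end{lemma}
\begin{proof}
The equation defines a torsor under a torus. Let $\widehat T$ be the character group of this torus. By \cite{San}, it suffices to show that every class in $H^2(K,\widehat T)$ that vanishes at almost all places is zero.

Over $L_1$ the torus is quasi-trivial, so such a class is killed by $n$. Over some extension of degree prime to $n$, both fields become cyclic. If they become isomorphic, then the torus has a cyclic splitting field and the class vanishes there. Otherwise they become linearly disjoint, and it vanishes there by \cite[Theorem 1]{DW}.
\end{proof}

\noindent{\it Proof of Theorem \ref{Main}.} We may assume that $L_1\ne L_2$. Let $\Theta$ and $\Theta_v$ be the global and local groups in the statement. If $\Theta$ normalized $L_1$, then a subgroup of finite index in the infinite group $L_2^1$ would lie in $L_1\cap L_2=K$. This is impossible, so (\ref{Cong}) holds.

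Choose a finite set $\Sigma\supset S_0$ such that $D$ splits outside $\Sigma$ and $\cN$ contains $\prod_{v\notin\Sigma}\SL_1(\mathcal O_v)$. For $v\notin\Sigma$, the group $\SL_1(\mathcal O_v)$ is maximal in $\tG_v$. So $\cN_v=\cN\cap\tG_v$ is either $\tG_v$ or $\SL_1(\mathcal O_v)$. In the second case $\Theta$ lies in the normalizer $K_v^\times\mathcal O_v^\times$, and so does $\Theta_v$ by weak approximation. In both cases
\begin{equation}\label{Local}
\Theta_v\cap\tG_v\subset\cN_v\qquad(v\notin\Sigma).
\end{equation}
It follows that $\cN=\cN_\Sigma\times\prod'_{v\notin\Sigma}\cN_v$, with $\cN_\Sigma$ open in $\tG_\Sigma$. By weak approximation, $\Theta$ is dense in $\Theta_\Sigma=\prod_{v\in\Sigma}\Theta_v$.

Let $x\in D^\times$ lie in every $\Theta_v$. In the norm one case $\Theta=\Theta^1$, so $\Theta_\Sigma\subset\cN_\Sigma$. Then $x\in\Theta$ by (\ref{Local}) and (\ref{Cong}).

In the other case, density gives $[\Theta_\Sigma,\Theta_\Sigma]\subset\cN_\Sigma$. So in $\Theta_\Sigma$ we can write $x=j_1j_2\nu$, with $j_i\in\prod_{v\in\Sigma}L_{i,v}^\times$ and $\nu\in\cN_\Sigma$. The equation $N(y_1)N(y_2)=\Nrd x$ is solvable at every place, and $(j_1,j_2)$ is a solution at the places of $\Sigma$. By Lemma \ref{Multi}, it has a global solution $(y_1,y_2)$ arbitrarily close to $(j_1,j_2)$. Then $x'=(y_1y_2)^{-1}x$ lies in $\tG(K)$ and in $\cN_\Sigma$. It lies in $\cN_v$ for $v\notin\Sigma$ by (\ref{Local}). So $x'\in\Theta^1$ by (\ref{Cong}), and $x\in\Theta$.\hfill$\Box$

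\section{Examples and Discussion}
We close with two applications and a comment on larger degrees.

\vskip 2mm
\noindent\textbf{Example 1.} Let a cubic field $L$ act on $\bQ^3$ by its regular representation, and let $g\in\GL_3(\bQ)$ be any matrix that does not normalize $L$. By Theorem \ref{Over}, the group $\langle L^\times,g\rangle$ contains a congruence subgroup of $\SL_3(\bZ)$. In particular, it contains transvections. The proof does not exhibit one. It derives a contradiction from (\ref{NoTr}).

\vskip 2mm
\noindent\textbf{Example 2.} Let $x,y\in\bQ^3$ be unit vectors with inner product $c\ne\pm1$. Over a field $F\supset\bQ$, call two unit vectors adjacent if their inner product is $c$. By Witt's theorem, $\mathrm{SO}_3(F)$ is transitive on ordered adjacent pairs. So the vectors joined to $x$ by a path of even length form the orbit of $x$ under the group generated by the stabilizers of $x$ and $y$. These stabilizers come from two maximal subfields of the Hamilton quaternions. By Theorem \ref{Main}, a rational unit vector is joined to $x$ by a rational path of even length iff it is so joined over every completion of $\bQ$.

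\vskip 2mm
\noindent\textbf{Example 3.} Our argument stops at $n=3$. In general, the smallest noncompact elements of the torus at $\fp$ have $\psi\asymp p^{n-1}$. The upper bound (\ref{Upper}) then has main term $\frac{n-1}2\,\bE\log p_1$ per letter, while a letter carries entropy $\bE\log p_1+\log Z+O(1)$. For $n=3$ the main terms cancel, and the divergence of $\sum1/p$ decides the comparison. For $n\ge4$ there is no contradiction. We do not know whether a Zariski-dense overgroup of $L^\times$ must contain an arithmetic subgroup in those degrees. We have also not treated global function fields.

\end{document}
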